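\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cay}{\operatorname{Cay}}

\title{A short proof of the growth rate gap for stable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, starting from the definitions, that an infinite stable subgroup of infinite index in a Morse local-to-global group has strictly smaller growth rate than the ambient group. The theorem is due to Cordes, Russell, Spriano, and Zalloum under a torsion or residual finiteness hypothesis, and to Han and Liu in general. Our proof needs no automata, combination theorems, finite width, or boundaries. Its main step is to halve the lengths of the edges of one geodesic and examine the new shortest paths. Independently, we record a short proof of the regularity theorem for Morse geodesics of Cordes, Russell, Spriano, and Zalloum.
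\end{abstract}

\maketitle

\section{Introduction}

In the presence of negative curvature, a convex subgroup of infinite index should occupy an exponentially small part of each large ball. To make this precise, let $G$ be a group with finite generating set $A$, and write $|g|$ for the word length of $g\in G$. The \emph{growth function} and the \emph{growth rate} of a subgroup $H\leq G$ are
\[
f_{H,A}(n)=\#\{h\in H : |h|\leq n\}
\qquad\text{and}\qquad
\lambda_{H,A}=\limsup_{n\to\infty}\sqrt[n]{f_{H,A}(n)}.
\]

The inequality $\lambda_{H,A}<\lambda_{G,A}$ was established by Dahmani, Futer, and Wise for infinite index quasi-convex subgroups of non-elementary hyperbolic groups \cite{DFW}. Cordes, Russell, Spriano, and Zalloum extended it to stable subgroups of Morse local-to-global groups, provided that $G$ is virtually torsion-free or $H$ is residually finite \cite[Theorems A and B]{CRSZ}. Han and Liu then removed this proviso \cite{HL}. Both extensions draw on a substantial theory of stable subgroups or of the Morse boundary. We show that one elementary lemma can take the place of that theory.

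\subsection{Statement of results}
The definitions are recalled in Section~\ref{sec:background}.

\begin{introthm}[Growth rate gap]\label{thm:gap}
Let $G$ be a Morse local-to-global group and let $H<G$ be an infinite stable subgroup of infinite index. Then $\lambda_{H,A}<\lambda_{G,A}$ for every finite generating set $A$ of $G$.
\end{introthm}

The statements in \cite{CRSZ} do not exclude finite $H$, but some restriction is necessary, as the trivial subgroup of $\mathbb{Z}$ shows. For finite $H$ the inequality says only that $G$ has exponential growth. By Theorem~\ref{thm:gap}, this holds as soon as $G$ has one infinite stable subgroup of infinite index.

The Morse local-to-global property is a quasi-isometry invariant, and it holds for mapping class groups of orientable finite type surfaces, $\operatorname{CAT}(0)$ groups, and fundamental groups of closed $3$-manifolds \cite{RST}. Convex cocompact subgroups of mapping class groups are stable \cite{DT}. We therefore recover the examples of \cite{CRSZ}.

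\begin{introcor}[Examples]
The conclusion of Theorem~\ref{thm:gap} holds when $G$ is virtually one of the groups just listed. In particular, it holds for infinite convex cocompact subgroups of infinite index in a mapping class group.
\end{introcor}

In \cite{CRSZ}, the gap is derived from the following theorem \cite[Theorem D]{CRSZ}. Our proof of Theorem~\ref{thm:gap} does not use it. Since it is the other principal result of that paper, we include a short separate proof.

\begin{introthm}[Regular languages of Morse geodesics]\label{thm:regular}
Let $G$ be a Morse local-to-global group with finite generating set $A$. For every Morse gauge $M$ there are a Morse gauge $M'$ and a regular language $L_M$ of $M'$-Morse geodesic words that contains all $M$-Morse geodesic words. Given a total order on $A$, let $J_M$ consist of the words of $L_M$ that are lexicographically least among the words of $L_M$ representing the same element. Then $J_M$ is also regular.
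\end{introthm}

\subsection{Outline of the proofs}
For Theorem~\ref{thm:gap} we find a large subset $S\subseteq H$ and an element $g\in G$ such that $gS$ freely generates a free semigroup. The difficulty is to choose $g$ so that paths labeled by products $hgs$, with $h\in H$ and $s\in S$, do not backtrack.

We first let $g$ depend on $s$. Only boundedly many cosets of $H$ come near any one vertex. So a fixed finite list of cosets contains one that is far from a prescribed vertex of the geodesic $[e,s]$. By halving the edges of $[e,s]$, we show that avoiding this single vertex forces the coset to diverge linearly from the whole geodesic (Lemma~\ref{lem:escape}). This provides $g$. The Poincar\'e series of $H$ diverges at its critical exponent, and there are finitely many possibilities for $g$, so a single $g$ serves a subset of $H$ whose series still diverges. A standard count then gives the gap.

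For Theorem~\ref{thm:regular}, the locally Morse words are described by finitely many forbidden subwords. One word-difference automaton detects both the words that are not geodesic and those that are not lexicographically least.

\subsection{A comparison with earlier proofs}
The proof of the gap in \cite{CRSZ} constructs automata for Morse geodesics and for stable subgroups and applies Perron--Frobenius theory. It obtains a free product from the combination theorems of \cite{RST} and the finite width of stable subgroups. Ragosta has carried out the automata argument in an arbitrary finitely generated group, assuming that such a free product exists \cite{Rag}.

The closest argument to ours is that of Han and Liu \cite{HL}, which also covers geometric actions on spaces other than Cayley graphs. They too combine a free semigroup on a separated subset of $H$ with a divergent Poincar\'e series, following \cite{DPPS,Yang}. Section~\ref{sec:growth} uses the same scheme. The difference lies in the construction of the connecting element. Han and Liu find a Morse element whose fixed points miss the limit set of $H$. For this they use the minimality of the action on the Morse boundary \cite{Liu}, the theorem that a group with compact non-empty Morse boundary is hyperbolic \cite{CD}, the hyperbolicity of stable subgroups, and facts about limit sets in hyperbolic groups. They then prove bounded projection estimates. Lemma~\ref{lem:escape} and a pigeonhole argument replace all of this, that is, Section~3, Lemma~4.2, and Corollary~4.3 of \cite{HL} together with the results quoted there. Our proof of Theorem~\ref{thm:gap} quotes no theorem.

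Several ingredients have precedents. Counting the cosets near a vertex is the basis of the finite height and width arguments of \cite{GMRS}. Choosing a connector from a finite list is the pattern of Yang's extension lemma \cite{Yang}; see \cite{DY} for extension lemmas with Morse elements. That paths minimizing a discounted length are quasi-geodesics is familiar from counting quasimorphisms \cite{EF}. We have not seen these ideas combined as in Lemma~\ref{lem:escape}. Lemma~\ref{lem:concat} is a standard nearest point argument, used in \cite{Cor,HL}. Finally, our proof of Theorem~\ref{thm:regular} replaces the Morse cone types of \cite{CRSZ} by the falsification by fellow traveler argument of Neumann and Shapiro \cite[Proposition 4.1]{NS}, and we claim no new idea there.

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes definitions. Section~\ref{sec:connectors} constructs the connectors, in any finitely generated group. Section~\ref{sec:growth} proves Theorem~\ref{thm:gap}. Section~\ref{sec:regular}, which is independent of the two sections before it, proves Theorem~\ref{thm:regular}.

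\section{Background}\label{sec:background}

Throughout, $A$ is a finite symmetric generating set of $G$, and $X=\cay(G,A)$ carries the path metric $d$ in which edges have length $1$. Balls and neighborhoods are closed. A word $w\in A^\star$ represents an element $\overline{w}\in G$ and labels an edge path from each vertex, which we parametrize by arc length. A \emph{$(K,C)$-quasi-geodesic} is a map $\sigma$ from a closed interval to $X$ such that
\[
|s-t|/K-C\leq d(\sigma(s),\sigma(t))\leq K|s-t|+C \qquad\text{for all } s,t.
\]

\begin{definition}[Morse quasi-geodesic]
A \emph{Morse gauge} is a function $M\colon[1,\infty)\times[0,\infty)\to[0,\infty)$. A quasi-geodesic $\gamma$ is \emph{$M$-Morse} if, for all $s\leq t$ and all $K,C$, each $(K,C)$-quasi-geodesic joining $\gamma(s)$ and $\gamma(t)$ lies in the $M(K,C)$-neighborhood of $\gamma|_{[s,t]}$. An \emph{$(M;K,C)$-Morse quasi-geodesic} is an $M$-Morse $(K,C)$-quasi-geodesic.
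\end{definition}

These properties pass to subpaths, reversed paths, and translates by $G$. We attribute them to a word when the paths it labels have them.

\begin{definition}[Morse local-to-global group; \cite{RST}]\label{def:mltg}
A path is a \emph{$(B;M;K,C)$-local Morse quasi-geodesic} if its restriction to each interval of length at most $B$ is an $(M;K,C)$-Morse quasi-geodesic. The group $G$ is \emph{Morse local-to-global} if for all $M,K,C$ there are $B,M',K',C'$ such that all $(B;M;K,C)$-local Morse quasi-geodesics in $X$ are $(M';K',C')$-Morse quasi-geodesics.
\end{definition}

\begin{definition}[Stable subgroup; \cite{DT}, in the form used in \cite{CRSZ}]\label{def:stable}
A subgroup $H\leq G$ is \emph{stable} if there are a Morse gauge $M$ and an integer $k\geq0$ such that each geodesic with endpoints in $H$ is $M$-Morse and lies in the $k$-neighborhood of $H$.
\end{definition}

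Neither notion depends on $A$, although the constants do.

\begin{convention}
In Sections~\ref{sec:connectors} and~\ref{sec:growth}, $H$ is a stable subgroup of infinite index, and $M,k$ are as in Definition~\ref{def:stable}. By translation, the same constants apply to each left coset of $H$. We enlarge $M$ so that $M(K,C)\geq K^2C+C$, which makes constant paths $M$-Morse. An \emph{$H$-word} is a geodesic word, possibly empty, that represents an element of $H$.
\end{convention}

\section{Connectors for a stable subgroup}\label{sec:connectors}

This section proves the following statement, which does not require the Morse local-to-global property.

\begin{proposition}[Connectors]\label{prop:connector}
There are constants $r,c$ and a Morse gauge $M_1$ with the following property. For each $H$-word $w$ there is a word $u$ of length at most $r$ such that, for every $H$-word $z$, the word $zuw$ is an $(M_1;7,c)$-Morse quasi-geodesic.
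\end{proposition}

We call $u$ a \emph{connector} for $w$. The first lemma below finds $u$ and gives the quasi-geodesic inequality. The second gives the Morse gauge.

\begin{lemma}[Escaping from a coset]\label{lem:escape}
There is an integer $r\geq 1$ such that, for each geodesic edge path $\gamma\colon[0,n]\to X$ starting at $e$, some $x\in G$ with $|x|\leq r$ satisfies
\[
d(x,q)+t\leq 7\,d(q,\gamma(t))+15r\qquad\text{for all } q\in xH \text{ and } t\in[0,n].
\]
\end{lemma}

\begin{proof}
Let $D=M(2,0)+k$, so that a $(2,0)$-quasi-geodesic with endpoints in a left coset of $H$ stays within $D$ of that coset. Let $N=\#\{g\in G:|g|\leq D\}$. At most $N$ left cosets come within $D$ of any given vertex. As $H$ has infinite index, we can choose $r$ so that more than $N$ left cosets meet the ball of radius $r$ about $e$. If $n\geq4r$, we can therefore choose $x$ with $|x|\leq r$ and $d(\gamma(4r),xH)>D$. If $n<4r$, take $x=e$.

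Give the edges of $\gamma$ length $1/2$, leave the other edges unchanged, and call the resulting path metric $d'$. Fix $q\in xH$ and let $P$ be a $d'$-geodesic from $x$ to $q$. Since $d/2\leq d'\leq d$, the edge path $P$ is a $(2,0)$-quasi-geodesic for $d$. Hence it stays within $D$ of $xH$.

We claim that $P$ contains no vertex $\gamma(j)$ with $j\geq4r$. Suppose it does, and let $\gamma(i)$ be the first vertex of $P$ that lies on $\gamma$. No shortened edge is used before $\gamma(i)$, so
\[
i-r\leq d(x,\gamma(i))=d'(x,\gamma(i))\leq r+i/2,
\]
and thus $i\leq 4r\leq j$. The part of $P$ from $\gamma(i)$ to $\gamma(j)$ has at least $j-i$ edges, and its $d'$-length is at most $(j-i)/2$. So it uses only edges of $\gamma$, and it passes through $\gamma(4r)$. This contradicts the choice of $x$ and proves the claim.

By the claim, $P$ uses at most $4r$ shortened edges, so $d(x,q)\leq d'(x,q)+2r$. Put $a=d(x,q)$ and $b=d(q,\gamma(t))$. The triangle inequalities for $d'$ and for $d$ give
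\[
a\leq (r+t/2+b)+2r \qquad\text{and}\qquad t\leq r+a+b.
\]
Substituting each into the other yields $a\leq 3b+7r$ and $t\leq4b+8r$. The lemma follows by adding these.
\end{proof}

\begin{lemma}[Concatenation]\label{lem:concat}
Let $\alpha\beta\gamma$ be a path in which $\alpha$ and $\gamma$ are $M$-Morse geodesics and $\beta$ has length at most $r$. Every $(K,C)$-quasi-geodesic $\sigma$ joining its endpoints lies within $M_1(K,C)\coloneqq M(2K+1,C+2r+1)$ of $\alpha\cup\gamma$.
\end{lemma}

\begin{proof}
Let $o$ be the terminal point of $\alpha$. Choose $\tau$ so that $d(\sigma(\tau),o)\leq d(\sigma(s),o)+1$ for all $s$, and let $\eta$ be a geodesic from $\sigma(\tau)$ to $o$. Given parameters $s$ and $t$, put $b=d(\sigma(s),\eta(t))$. The choice of $\tau$ gives $t\leq b+1$. Hence $d(\sigma(s),\sigma(\tau))\leq2b+1$, and
\[
|s-\tau|+t\leq K(2b+1+C)+b+1\leq(2K+1)(b+C+1).
\]
So following $\sigma$ from either endpoint to $\sigma(\tau)$, and then following $\eta$, gives a $(2K+1,C+1)$-quasi-geodesic. One of these joins the endpoints of $\alpha$. The other, once $\beta$ is appended, joins the endpoints of $\gamma$. Both are then $(2K+1,C+2r+1)$-quasi-geodesics, and together they cover $\sigma$. Now apply the Morse property of $\alpha$ and $\gamma$.
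\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connector}]
Let $\gamma$ be the path from $e$ labeled by $w$, and take $r$ and $x$ from Lemma~\ref{lem:escape}. Let $u$ be the label of a geodesic $\beta$ from $x$ to $e$. Given an $H$-word $z$, let $\alpha$ be the path labeled by $z$ that ends at $x$. Then $\alpha\beta\gamma$ has label $zuw$.

Each point $y$ of $\alpha$ is within $k$ of some $q\in xH$. By Lemma~\ref{lem:escape}, the subpath from $y$ to $\gamma(t)$ has length at most
\[
d(x,q)+k+r+t\leq 7\,d(q,\gamma(t))+16r+k\leq 7\,d(y,\gamma(t))+16r+8k.
\]
Any other subpath lies in $\alpha\beta$ or $\beta\gamma$, so its length exceeds the distance between its endpoints by at most $2r$. Thus $\alpha\beta\gamma$ is a $(7,c)$-quasi-geodesic with $c=3r+2k$. Each of its subpaths has the form required by Lemma~\ref{lem:concat}, with some pieces possibly constant, so it is $M_1$-Morse.
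\end{proof}

\section{The growth rate gap}\label{sec:growth}

Now suppose that $G$ is Morse local-to-global and that $H$ is infinite. Write $\lambda=\lambda_{H,A}$ and $f=f_{H,A}$. Theorem~\ref{thm:gap} reduces to the next proposition, which contains its only use of the local-to-global property.

\begin{proposition}[Free semigroups]\label{prop:free}
After finitely many elements are removed, $H$ can be partitioned into finitely many sets $S$, each with the following property. There is $g\in G$ such that distinct finite sequences $(s_1,\dots,s_m)$ in $S$ have distinct products $gs_1gs_2\cdots gs_m$.
\end{proposition}

\begin{proof}
Take $r,c,M_1$ from Proposition~\ref{prop:connector}, and apply Definition~\ref{def:mltg} to $(M_1,7,c)$ to obtain $B,K',C'$. We may increase $B$ so that $B\geq K'C'$. Then no closed path of length greater than $B$ is a $(B;M_1;7,c)$-local Morse quasi-geodesic.

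For each $h\in H$, fix an $H$-word $w_h$ representing $h$ and a connector $u_h$ for $w_h$. As balls of radius $B$ have a fixed finite number of vertices, we can greedily color $H$ with finitely many colors so that distinct elements of one color are more than $B$ apart. Partition $\{h\in H:|h|>B\}$ according to the color of $h$ and the word $u_h$. There are finitely many parts. Let $S$ be one of them, let $u$ be its common connector, and put $g=\overline{u}$.

Suppose that distinct sequences $(s_1,\dots,s_m)$ and $(t_1,\dots,t_n)$ in $S$, with $m\geq n$, have the same product. After canceling their common initial terms, either $n=0<m$, or $n\geq1$ and $s_1\neq t_1$. In these two cases respectively, the word
\[
uw_{s_1}\cdots uw_{s_m}
\qquad\text{or}\qquad
(uw_{s_2}\cdots uw_{s_m})^{-1}\;w_{s_1^{-1}t_1}\;(uw_{t_2}\cdots uw_{t_n})
\]
labels a closed path. All the displayed $H$-words are longer than $B$; for $w_{s_1^{-1}t_1}$ this is because $s_1$ and $t_1$ have the same color. So the path is longer than $B$, and a subpath of length at most $B$ meets at most one of the displayed copies of $u^{\pm1}$. Such a subpath lies in a path labeled by $(zuw_s)^{\pm1}$, for some $H$-word $z$ and some $s\in S$. By Proposition~\ref{prop:connector}, the closed path is a $(B;M_1;7,c)$-local Morse quasi-geodesic. This contradicts the choice of $B$.
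\end{proof}

The following well-known consequence of quasi-convexity tells us which part to use.

\begin{lemma}[Divergence]\label{lem:divergence}
The series $\sum_{h\in H}\lambda^{-|h|}$ diverges.
\end{lemma}

\begin{proof}
This is clear if $\lambda=1$, since $H$ is infinite. Suppose $\lambda>1$ and fix $n\geq1$. If $h\in H$ and $|h|\leq m$, cut a geodesic from $e$ to $h$ into $\lceil m/n\rceil$ pieces of length at most $n$. Each cut point is within $k$ of $H$, so $h$ is a product of $\lceil m/n\rceil$ elements of $H$ of length at most $n+2k$. Thus $f(m)\leq f(n+2k)^{\lceil m/n\rceil}$. Taking $m$th roots and letting $m\to\infty$ gives $f(n+2k)\geq\lambda^n$. Therefore
\[
\sum_{h\in H}\lambda^{-|h|}=(1-\lambda^{-1})\sum_{n\geq0}f(n)\lambda^{-n}=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:divergence}, one of the sets $S$ in Proposition~\ref{prop:free} has $\sum_{s\in S}\lambda^{-|s|}=\infty$. Let $g$ be the corresponding element. Since $|gs|\leq|g|+|s|$, some finite $F\subseteq S$ has $\sum_{s\in F}\lambda^{-|gs|}>1$. By continuity, $\sum_{s\in F}\mu^{-|gs|}\geq1$ for some $\mu>\lambda$. The products $gs_1\cdots gs_m$ are distinct and word length is subadditive, so
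\[
\sum_{n\geq 0}f_{G,A}(n)\mu^{-n}\;\geq\;\sum_{y\in G}\mu^{-|y|}\;\geq\;\sum_{m\geq1}\Big(\sum_{s\in F}\mu^{-|gs|}\Big)^m=\infty.
\]
By the root test, $\lambda_{G,A}\geq\mu>\lambda_{H,A}$.
\end{proof}

\section{Regular languages of Morse geodesics}\label{sec:regular}

A language is \emph{regular} if a finite state automaton accepts it. We use the standard facts that regular languages are closed under Boolean operations, concatenation, and images and preimages under letter-to-letter maps \cite[Chapter 1]{Eps}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Apply Definition~\ref{def:mltg} to $(M,1,0)$ to obtain $B$ and $M'$. Let $W$ be the set of words that are $(B;M;1,0)$-local Morse quasi-geodesics. A word belongs to $W$ exactly when all its subwords of length at most $B+2$ do. So $W$ is defined by finitely many forbidden subwords, and it is regular. Let $L_M$ be the set of geodesic words in $W$. It contains all $M$-Morse geodesic words, and its members are $M'$-Morse. It remains to prove that $L_M$ and $J_M$ are regular.

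Let $\hat A=A\sqcup\{\$\}$, where the letter $\$$ represents $e$. View a word $v\in\hat A^\star$ as a path $t\mapsto v(t)$ from $e$ that pauses for one unit of time at each $\$$. Put $D=M'(1,2)$. Let $E\subseteq(A\times\hat A)^\star$ be the set of pairs $(u,v)$ of words of equal length such that $\overline u=\overline v$ and $d(u(t),v(t))\leq2D+2$ at all integer times $t$. This language is regular. Indeed, take as states the elements $g$ with $|g|\leq2D+2$, let the letter $(a,b)$ lead from $g$ to $\overline{a}^{-1}g\overline{b}$ whenever the latter is a state, and let $e$ be both the initial state and the only accept state.

\begin{claim}\label{claim:fellow}
If $u\in W$ and $v\in\hat A^\star$ represent the same element and have the same length $n\leq|\overline u|+2$, then $(u,v)\in E$.
\end{claim}

Both paths are $1$-Lipschitz, and their endpoints are at least $n-2$ apart, so both are $(1,2)$-quasi-geodesics. As $u$ is $M'$-Morse, each $v(t)$ is within $D$ of some $u(s)$. The distances of these two points from $e$ lie in $[t-2,t]$ and $[s-2,s]$ respectively. So $|s-t|\leq D+2$ and $d(u(t),v(t))\leq2D+2$, which proves the claim.

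If $w\in W$ is not geodesic, its shortest non-geodesic prefix $u$ lies in $W$ and has length $|\overline u|+1$ or $|\overline u|+2$. Claim~\ref{claim:fellow} applies to $u$ and a geodesic word for $\overline u$ padded with one or two letters $\$$. Conversely, if $(u,v)\in E$ and $v$ contains $\$$, then $u$ is not geodesic. Therefore
\[
L_M=W\setminus\big(\{u : (u,v)\in E\text{ for some } v \text{ containing } \$\}\cdot A^\star\big),
\]
which is regular. The claim also applies to any two words of $L_M$ that represent the same element. Writing $\prec$ for the lexicographic order, we obtain
\[
J_M=L_M\setminus\{u : (u,v)\in E\text{ for some } v\in L_M\text{ with } v\prec u\}.
\]
An automaton decides whether $v\prec u$ at the first position where the two words differ. Hence $J_M$ is regular as well.
\end{proof}

\begin{thebibliography}{GMRS98}

\bibitem[CD19]{CD}
M.~Cordes and M.~G. Durham.
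\newblock Boundary convex cocompactness and stability of subgroups of finitely generated groups.
\newblock {\em Int. Math. Res. Not.}, 2019(6):1699--1724.

\bibitem[Cor17]{Cor}
M.~Cordes.
\newblock Morse boundaries of proper geodesic metric spaces.
\newblock {\em Groups Geom. Dyn.}, 11(4):1281--1306, 2017.

\bibitem[CRSZ22]{CRSZ}
M.~Cordes, J.~Russell, D.~Spriano, and A.~Zalloum.
\newblock Regularity of Morse geodesics and growth of stable subgroups.
\newblock {\em J. Topol.}, 15, 2022. arXiv:2008.06379.

\bibitem[DFW19]{DFW}
F.~Dahmani, D.~Futer, and D.~T. Wise.
\newblock Growth of quasiconvex subgroups.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 167(3):505--530, 2019.

\bibitem[DPPS11]{DPPS}
F.~Dal'Bo, M.~Peign\'e, J.-C. Picaud, and A.~Sambusetti.
\newblock On the growth of quotients of Kleinian groups.
\newblock {\em Ergodic Theory Dynam. Systems}, 31:835--851, 2011.

\bibitem[DT15]{DT}
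M.~G. Durham and S.~J. Taylor.
\newblock Convex cocompactness and stability in mapping class groups.
\newblock {\em Algebr. Geom. Topol.}, 15(5):2839--2859, 2015.

\bibitem[DY26]{DY}
L.~Ding and W.~Yang.
\newblock Sublinear projection tracking in acylindrically hyperbolic groups, 2026.
\newblock arXiv:2607.25555.

\bibitem[EF97]{EF}
D.~B.~A. Epstein and K.~Fujiwara.
\newblock The second bounded cohomology of word-hyperbolic groups.
\newblock {\em Topology}, 36:1275--1289, 1997.

\bibitem[Eps92]{Eps}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston.
\newblock {\em Word Processing in Groups}.
\newblock Jones and Bartlett, 1992.

\bibitem[GMRS98]{GMRS}
R.~Gitik, M.~Mitra, E.~Rips, and M.~Sageev.
\newblock Widths of subgroups.
\newblock {\em Trans. Amer. Math. Soc.}, 350:321--329, 1998.

\bibitem[HL24]{HL}
S.~Han and Q.~Liu.
\newblock Growth rate gap for stable subgroups, 2024.
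\newblock arXiv:2412.11244.

\bibitem[Liu19]{Liu}
Q.~Liu.
\newblock Dynamics on the Morse boundary, 2019.
\newblock arXiv:1905.01404.

\bibitem[NS95]{NS}
W.~D. Neumann and M.~Shapiro.
\newblock Automatic structures, rational growth, and geometrically finite hyperbolic groups.
\newblock {\em Invent. Math.}, 120:259--287, 1995.

\bibitem[Rag26]{Rag}
K.~Ragosta.
\newblock Growth rates, stable subgroups, and regular languages, 2026.
\newblock arXiv:2607.01872.

\bibitem[RST22]{RST}
J.~Russell, D.~Spriano, and H.~C. Tran.
\newblock The local-to-global property for Morse quasi-geodesics.
\newblock {\em Math. Z.}, 300(2):1557--1602, 2022.

\bibitem[Yan19]{Yang}
W.~Yang.
\newblock Statistically convex-cocompact actions of groups with contracting elements.
\newblock {\em Int. Math. Res. Not.}, 2019(23):7259--7323.

\end{thebibliography}

\end{document}
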